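\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\pc{{\rm pc}}
\def\vol{{\rm vol}}
\def\eps{\varepsilon}
\def\proof{\noindent{\bf Proof}.\ }
\def\bull{\vrule height .9ex width .8ex depth -.1ex \medskip}
\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{definition}[formula]{Definition}
\newtheorem{remark}[formula]{Remark}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}

\begin{document}
\title{Sharp bounds on probabilistic communication complexity\\ over the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study probabilistic communication protocols whose messages are values of
polynomials. For every $n\geq 3$ we construct a polyhedron and a union of
hyperplanes in $\RR^{2n}$ whose probabilistic communication complexity equals
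$2n$, the cost of disclosing the whole input. The best earlier lower bound for
such sets was $n$. The complexity of KNAPSACK is shown to be $2n$ over $\CC$
and $2n-O(1)$ over $\RR$. The complexity of EMPTINESS is $\sqrt2\,n+O(1)$ over
$\CC$, but only $n+o(n)$ over $\RR$. We also obtain the sharp bound $2n$ for the
inner product, which answers a question of Blanc, Dwivedi, Hansen, Limaye and
Mahajan.
\end{abstract}

\section*{Introduction}

Communication complexity \cite{Yao} measures how much the holders of two parts
of an input must reveal in order to solve a problem about the whole. Its
continuous version, where a message is a number, goes back to Abelson
\cite{Abelson}, who bounded the cost of computing a function by the rank of its
matrix of mixed second derivatives (see also \cite{LT}). Deterministic
algebraic protocols for decision problems were studied in \cite{BV}.

We work in the probabilistic model of Grigoriev \cite{Gri}. Two parties hold
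$x,y\in\RR^n$ (or $\CC^n$) and announce values of polynomials in their own
inputs, so $2n$ messages always suffice. The main theorem of \cite{Gri} gives a
lower bound $n/2$ for the polyhedron $S=\{X_i+Y_i>0,\ 1\leq i\leq n\}$ and for
any arrangement (finite union of hyperplanes) which includes the hyperplanes
$\{X_i+Y_i=0\}$. For complex arrangements the bound is $n/4$. The proof in fact
bounds the number of messages of each party separately. It therefore yields $n$
over $\RR$ and $n/2$ over $\CC$, and the bounds are quoted in this form in
\cite{BDHLM}. To our knowledge they have not been improved.

Recently Blanc, Dwivedi, Hansen, Limaye and Mahajan \cite{BDHLM} reached the
bound $2n$ for sets defined by an irreducible polynomial whose bordered matrix
of mixed second derivatives is non-singular at one of its zeros. For $n\geq2$ a
linear polynomial never has this property, so their criterion does not cover
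polyhedra or arrangements. The purpose of the present paper is to obtain sharp
bounds for these sets.

Two problems from \cite{Gri} illustrate the results. KNAPSACK asks whether
$\sum_{i\in I}x_i+\sum_{j\in J}y_j=0$ for some $I,J\subseteq\{1,\dots,n\}$, not
both empty. EMPTINESS asks whether $x_i\neq y_j$ for all $i,j$. The earlier
lower bounds for the two problems coincide. It turns out that randomness saves
at most a constant number of messages for KNAPSACK, while for EMPTINESS it
saves a constant fraction, and this fraction depends on the field.

In Section~\ref{protocols} we recall the model and consider derivations which
annihilate the messages of one party. They give the bound $2n$ for the inner
product, for which $2n-4$ was proved in \cite{BDHLM} and $2n$ was posed as an
open problem.

In Section~\ref{complex} we determine the complexity over $\CC$ exactly: it is
$2n$ for KNAPSACK and $\sqrt2\,n+O(1)$ for EMPTINESS.

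In Section~\ref{upper} we show that over $\RR$ the polyhedron $S$ needs at most
$n+2$ messages and EMPTINESS at most $n+o(n)$. Hence a substantially larger
bound requires other sets. For comparison, \cite{BDHLM} proves a lower bound
$2n-6$ for a perturbation of EMPTINESS, in which $\prod_{i,j}(X_i-Y_j)$ is
compared with a non-zero constant.

In Section~\ref{linear} we show that near the subspace $\{X+Y=0\}$ a real
protocol of depth $r$ behaves like $\lfloor r/2\rfloor$ adaptive {\it linear
measurements} of $x+y$. The use of lowest terms in the coordinates $X,\,X+Y$
comes from \cite{Gri}. The conclusion resembles the passage from protocols for
XOR functions to parity decision trees \cite{HHL}.

In Section~\ref{last} we prove the main result, Theorem~\ref{main}. For every
error bound below $1/2$ it provides a polyhedron and an arrangement in
$\RR^{2n}$ of complexity exactly $2n$. Then we prove the bound $2n-O(1)$ for
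KNAPSACK over $\RR$.

\section{Probabilistic communication protocols}\label{protocols}

Let $F$ be $\RR$ or $\CC$, and let $X=(X_1,\dots,X_n)$, $Y=(Y_1,\dots,Y_n)$.
As in \cite{Gri}, a {\it protocol} is a finite rooted tree. Each inner vertex
$v$ carries a {\it message}, which is a polynomial from $F[X]$ or from $F[Y]$.
It also carries finitely many {\it tests}, which are polynomials in the
messages on the path from the root to $v$ inclusive. We regard tests as
elements of $F[X,Y]$ and discard those that are identically zero. On an input
$(x,y)$ the protocol branches according to the signs of the tests ($<,=,>$ over
$\RR$ and $=,\neq$ over $\CC$). Each leaf accepts or rejects. A {\it
probabilistic protocol} is a probability distribution on finitely many
protocols.

\begin{definition}
For $W\subset F^{2n}$ and $0<\eps<1/2$, let $\pc_\eps(W)$ be the least $r$ for
which some probabilistic protocol, made of protocols of depth at most $r$,
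decides membership in $W$ with error probability less than $\eps$ on every
input. The probabilistic communication complexity of $W$ is
$\pc(W)=\pc_{1/3}(W)$.
\end{definition}

A set and its complement have the same complexity. Tests are not counted, so
any semialgebraic (over $\CC$, constructible) property of the messages already
sent can be decided at no cost. In particular $\pc_\eps(W)\leq2n$ for all the
sets considered below.

\begin{lemma}\label{onesided}
Suppose that a probabilistic protocol of depth $r$ never accepts an input
outside $W$ and accepts each input from $W$ with probability at least
$\delta>1/2$. Then $\pc(W)\leq r$.
\end{lemma}

\proof Take $p<1/3$ with $(1-p)(1-\delta)<1/3$. Accept with probability $p$,
and otherwise run the protocol. \bull

Fix a path from the root. Let $a=(a_1,\dots,a_{r_1})$ and
$b=(b_1,\dots,b_{r_2})$ be the messages of the two parties along it. We call a
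derivation $\xi=\sum_i\xi_i(X)\,\partial/\partial X_i$ with polynomial
coefficients {\it silent} if $\xi a_j=0$ for all $j$. Over $F(X)$ the silent
derivations span the kernel of the Jacobian matrix of $a$, which has dimension
at least $n-r_1$. Silent derivations in $Y$ are defined in the same way. By the
chain rule, a silent derivation annihilates every test on the path.

\begin{lemma}\label{silent}
If $f$ is an irreducible factor of a test on the path and $\xi$ is silent, then
$f$ divides $\xi f$.
\end{lemma}

\proof Write the test as $f^mh$, where $f$ does not divide $h$. Applying $\xi$
gives $mh\,\xi f+f\,\xi h=0$. \bull

\begin{proposition}\label{inner}
Let $n\geq2$ and $f=X_1Y_1+\cdots+X_nY_n$. For $W=\{f=0\}\subset\CC^{2n}$ and
for $W=\{f\leq0\}\subset\RR^{2n}$ we have $\pc_\eps(W)=2n$.
\end{proposition}

\proof Every zero $u\in F^{2n}$ of $f$ lies on the boundary of $W$. Some test
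of the probabilistic protocol vanishes at $u$, since otherwise the acceptance
probability would be constant near $u$. These zeros are Zariski dense in the
irreducible hypersurface $\{f=0\}$, so $f$ divides some test $P$.

Consider the path to the vertex carrying $P$. If $r_1<n$, there is a silent
$\xi\neq0$. By Lemma~\ref{silent}, $\sum_i\xi_i(X)Y_i=\lambda f$, and the
degree in $Y$ shows that $\lambda\in F[X]$. Thus $\xi_i=\lambda X_i$ with
$\lambda\neq0$, and $\sum_iX_i\,\partial P/\partial X_i=0$. By Euler's identity
$P$ does not depend on $X$, which is impossible for a non-zero multiple of $f$.
Hence $r_1\geq n$, and by symmetry $r_2\geq n$. \bull

\section{Communication complexity of recognizing complex
arrangements}\label{complex}

\begin{lemma}\label{subspaces}
Let an arrangement $W\subset\CC^{2n}$ include the hyperplanes
$H_i=\{\ell_i(X)+m_i(Y)=0\}$, $1\leq i\leq N$, where all the linear forms
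$\ell_i,m_i$ are non-zero. Then there are spaces $A,B$ of linear forms with
$\dim A+\dim B\leq\pc_\eps(W)$ such that $\ell_i\in A$ and $m_i\in B$ for more
than $\frac{1-2\eps}{1-\eps}N$ indices $i$.
\end{lemma}

\proof Take an optimal probabilistic protocol. In each of its protocols, all
inputs at which no test vanishes follow the same path, which we call generic.
Let $G$ be the event that the generic path rejects. Let $D_i$ be the event that
some test on the generic path vanishes identically on $H_i$.

A generic point of $\CC^{2n}$ is outside $W$, so $\Pr[G]>1-\eps$. A generic
point of $H_i$ follows the generic path unless $D_i$ occurs, so
$\Pr[G\setminus D_i]<\eps$. Therefore
$\Pr[D_i\mid G]>\frac{1-2\eps}{1-\eps}$. By averaging, for some protocol $D_i$
holds for more than $\frac{1-2\eps}{1-\eps}N$ indices.

For the generic path of this protocol, let $A$ consist of the linear forms in
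$X$ annihilated by all silent derivations, and define $B$ similarly. Linear
forms independent over $\CC$ remain independent over $\CC(X)$, so
$\dim A\leq r_1$. Likewise $\dim B\leq r_2$. If $D_i$ holds and $\xi$ is a
silent derivation in $X$, then by Lemma~\ref{silent} the polynomial
$\ell_i+m_i$ divides $\xi\ell_i\in\CC[X]$. As $m_i\neq0$, this forces
$\xi\ell_i=0$. Thus $\ell_i\in A$, and similarly $m_i\in B$. \bull

\begin{theorem}\label{complexbounds}
Over $\CC$ the following statements hold.
\begin{enumerate}
\item The complexity of KNAPSACK equals $2n$.
\item The complexity of EMPTINESS is the least integer $r$ with
$\lfloor r^2/4\rfloor>n^2/2$. In particular $\sqrt2\,n<r<\sqrt2\,n+2$.
\item An arrangement which includes the hyperplanes $\{X_i+Y_i=0\}$,
$1\leq i\leq n$, has complexity at least $2\lfloor n/2\rfloor+2$. Equality
holds for the union of these $n$ hyperplanes.
\end{enumerate}
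\end{theorem}

\proof For $\eps=1/3$ the fraction in Lemma~\ref{subspaces} is $1/2$.

1. Apply the lemma to the hyperplanes with $I$ and $J$ both non-empty. A proper
subspace contains at most $2^{n-1}$ vectors from $\{0,1\}^n$, one of which is
zero. So it contains fewer than half of the non-zero ones. Hence
$\dim A=\dim B=n$.

2. Apply the lemma to the $n^2$ hyperplanes $\{X_i-Y_j=0\}$. It gives
$\dim A\cdot\dim B>n^2/2$, which is the lower bound. Conversely, let the
parties send independent random sets of $\lfloor r/2\rfloor$ and
$\lceil r/2\rceil$ coordinates. A given coincidence $x_i=y_j$ is seen with
probability $\lfloor r^2/4\rfloor/n^2>1/2$, and Lemma~\ref{onesided} applies.

3. The lemma gives $\dim A,\dim B>n/2$. Conversely, send $x_i,y_i$ for a random
set of $\lfloor n/2\rfloor+1$ indices and apply Lemma~\ref{onesided}. \bull

\section{Upper bounds on communication complexity over the reals}\label{upper}

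The last protocol also finds a violated inequality of $S$ with probability
greater than $1/2$. Hence $\pc(S)\leq2\lfloor n/2\rfloor+2$.

For EMPTINESS a real protocol can do better than a complex one, because a few
messages carry much approximate information. A related phenomenon for
continuous measurements was found in \cite{KNU}. We call an ordering of
polynomials {\it valid at $x$} if $|g(x)|\leq2|f(x)|$ whenever $f$ comes before
$g$.

\begin{lemma}\label{order}
Let $f_1,\dots,f_N\in\RR[X]$ and $\eta>0$. With $\lceil\log_2(N+1)\rceil+2$
messages of the first party, a probabilistic protocol can find which $f_j(x)$
vanish, together with an ordering valid at $x$, with error probability at most
$\eta$.
\end{lemma}

\proof The number $m$ of non-zero values $f_j(x)$ is found by binary search:
$m\geq k$ if and only if the $k$-th elementary symmetric polynomial in
$f_1^2,\dots,f_N^2$ is positive at $x$. Assume $m>0$, and for a permutation
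$\pi$ put $g_\pi=\prod_{j\leq m}f_{\pi(j)}^{2(m+1-j)}$. If
$g_\pi(x)\geq\frac12\max_{\pi'}g_{\pi'}(x)$, then $\pi$ lists the non-zero
values first. Comparing $\pi$ with the permutations obtained from it by one
transposition shows that it is valid at $x$.

Number the permutations $\pi_1,\dots,\pi_L$ and take an integer
$T\geq L^2/\eta$. Choose $\lambda_1,\dots,\lambda_L$ independently and
uniformly from $\{2^{i/T}:0\leq i<T\}$. With probability at least $1-L^2/T$,
any two of the non-zero numbers $\lambda_lg_{\pi_l}(x)$ differ by a factor of
at least $2^{1/(2T)}$. The party sends
$$\sum_l l\,(\lambda_lg_{\pi_l})^D\qquad\mbox{and}\qquad
\sum_l(\lambda_lg_{\pi_l})^D.$$
If $D$ is large in terms of $L$ and $T$, the integer nearest to their ratio is
the index $l$ of the largest term. Since all weights lie in $[1,2)$, the
permutation $\pi_l$ is as required. \bull

\begin{theorem}\label{emptiness}
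The complexity of EMPTINESS over $\RR$ is $n+o(n)$.
\end{theorem}

\proof The lower bound $n$ is the result of \cite{Gri} recalled in the
Introduction. For the upper bound fix a small $\zeta>0$, let $n$ be large, and
put $k=\lceil\zeta n\rceil$, $q=\lceil n^{2/3}\rceil$.

{\it First stage.} We describe it for the first party; the second does the
same. Apply Lemma~\ref{order} with $\eta=1/n$ to the polynomials $X_i-X_j$,
$3(X_i-X_j)$ and $21(X_i-X_j)$. Keep one index from each class of equal
coordinates, and call the corresponding $x_i$ {\it points}. Then send
$\lceil\sqrt n\rceil$ independently chosen random points, the {\it sample}. The
sample splits the line into open {\it gaps}. With probability $1-o(1)$ the
output of Lemma~\ref{order} is correct and each gap contains fewer than $q$
points, since a given run of $q$ consecutive points is missed with probability
at most $e^{-n^{1/6}}$. Assume this in the analysis below.

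Let $U_i$ be the set of $i$-th coordinates of all vectors that agree with $x$
in the sampled coordinates and at which the ordering is valid. Then
$x_i\in U_i$. For distinct sample values $s,s'$, for $t,t'\in U_i$ and for
$\lambda\in\{1,7\}$ we have
\begin{equation}\label{near}
|t-s|\leq\lambda|s-s'|\quad\Longrightarrow\quad|t'-s|\leq6\lambda|s-s'|.
\end{equation}
Indeed, let $s=x_p$ and $s'=x_{p'}$. The left inequality forces
$3\lambda(X_p-X_{p'})$ to come before $X_i-X_p$, and this implies the right
one.

We claim that {\it for any interval $J$ of length $\ell$, at most $88q$ of the
sets $U_i$ meet $J$ and have diameter greater than $12\ell$.} Sampled points do
not contribute, and at most $2q$ points lie in unbounded gaps. Let any other
such $x_i$ lie in a gap $(s,s+g)$. By (\ref{near}),
$U_i\subset[s-6g,s+6g]$. Hence $g>\ell$ and $J\subset[s-7g,s+7g]$. Let
$(s_1,s_1+g_1)$ be the shortest gap that arises in this way. Applying
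(\ref{near}) with $\lambda=7$ and $t\in U_i\cap J$, we see that each of these
$x_i$ is within $42g_1$ of $s_1$. An interval of length $84g_1$ meets at most
86 gaps of length at least $g_1$. The claim follows.

{\it A separator.} Define sets $U'_j$ for the second party in the same way.
Form a graph on the retained indices of both parties, joining $i$ to $j$ when
$U_i\cap U'_j\neq\emptyset$. By the Tarski--Seidenberg theorem, tests determine
this graph. Every coincidence of two points is an edge. We show that one can
delete at most $2\zeta n$ vertices so that all remaining components have fewer
than $3k$ vertices. The argument follows the smallest-disc construction of
separators in \cite{HP}.

Consider the points of both parties together; each value occurs at most twice.
Put $T=\lceil4/\zeta^2\rceil$. As long as at least $k$ points remain, take a
shortest interval $[c-\rho,c+\rho]$ containing at least $k$ of them. Then
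$\rho>0$. The interval $[c-2\rho,c+2\rho]$ is covered by three intervals
shorter than $2\rho$, so it contains fewer than $3k$ remaining points. Divide
$\{\rho<|t-c|\leq2\rho\}$ into $T$ concentric annuli of width $\rho/T$, and
choose one that contains at most $2n/T$ of all the points. Let $B$ be the
closed interval centered at $c$ whose endpoints lie in the middle of this
annulus. Remove the points lying in $B$ and repeat. There are at most $2/\zeta$
steps.

Delete a vertex if its set meets both $B$ and the complement of $B$, for one of
these intervals $B$. Cover $B$ by $100T$ intervals of length $\rho/(25T)$. By
the claim, all but $O(Tq)$ of the sets meeting $B$ have diameter less than
$\rho/(2T)$. If such a small set also meets the complement of $B$, its point
lies in the chosen annulus. So the number of deleted vertices is at most
$(2/\zeta)(2n/T+O(Tq))\leq2\zeta n$. Two adjacent surviving vertices lie on the
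same side of every $B$. Their points were therefore removed at the same step,
or were both left at the end. Thus all components have fewer than $3k$
vertices.

{\it Second stage.} The protocol chooses any such set of deleted vertices, and
stops if there is none. It places the surviving vertices on a cycle with $2n$
positions, each component consecutively, and picks a random arc of $n+4k$
positions. The parties send the coordinates of the deleted vertices and of the
vertices in the arc. A given component lies in the arc with probability at
least $(n+k)/(2n)\geq(1+\zeta)/2$. So a coincidence, if there is one, is seen
with probability at least $(1-o(1))(1+\zeta)/2>1/2$. Only observed coincidences
are reported. By Lemma~\ref{onesided} the complexity is at most
$n+6\zeta n+o(n)$, and $\zeta$ is arbitrary. \bull

\section{Reduction of real protocols to linear measurements}\label{linear}

Over $\RR$ there is no single generic path, and a protocol may adapt its
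messages to the region in which the input lies. We capture this adaptivity by
the following notion.

\begin{definition}\label{scheme}
A measuring scheme of length $k<n$ assigns to each $w\in\RR^n$ a chain of
subspaces $\RR^n=V_0(w)\supset\cdots\supset V_k(w)$ with $\dim V_t(w)=n-t$.
Only finitely many chains occur, each on a semialgebraic set. For $t<k$ we
require that $w'-w\in V_t(w)$ implies $V_j(w')=V_j(w)$ for all $j\leq t+1$.
\end{definition}

One should think of $V_t(w)$ as the common kernel of $t$ adaptively chosen
linear forms. The subspace $V_1$ does not depend on $w$. A {\it cell of level
$t$} is a set on which the pair $(V_t,V_{t+1})$ takes a given value. The cells
of level $t$ partition $\RR^n$, and each is invariant under translations by its
subspace $V_t$.

\begin{proposition}\label{reduction}
Let sets $W\subset\RR^{2n}$, $K\subset\RR^n$ and a random pair of vectors
$(\nu,w)$ satisfy the following conditions.
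\begin{enumerate}
\item[(a)] For $x$ outside a proper algebraic subset of $\RR^n$ and for every
$z\in\RR^n$, we have $(x,\tau z-x)\in W\Leftrightarrow z\in K$ for all
sufficiently small $\tau>0$.
\item[(b)] The vector $\nu$ takes finitely many values, all non-zero. Given
$\nu$, the vector $w$ has a density on the hyperplane $\nu^\perp$.
\item[(c)] Almost surely, for all sufficiently small $\kappa>0$ exactly one of
$w$ and $w+\kappa\nu$ lies in $K$.
\end{enumerate}
If $\pc_\eps(W)\leq2k+1$ with $k<n$, then some measuring scheme of length $k$
satisfies $\Pr[\nu\perp V_k(w)]>1-2\eps$.
\end{proposition}

\proof For a test $P$ write $\tilde P(X,Z)=P(X,Z-X)$. Let $P^*$ be the non-zero
homogeneous component of $\tilde P$ of the lowest degree $d$ in $Z$. Let $P$ be
carried by a vertex $v$, and let $\xi(X)$ and $\chi(Y)$ be the coefficient
vectors of silent derivations for the path to $v$. They annihilate $P$, that is,
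$$\xi(X)\cdot(\nabla_X\tilde P+\nabla_Z\tilde P)=0,\qquad
\chi(Z-X)\cdot\nabla_Z\tilde P=0.$$
The components of degree $d-1$ in $Z$ give
\begin{equation}\label{initial}
\xi(X)\cdot\nabla_ZP^*=0,\qquad\chi(-X)\cdot\nabla_ZP^*=0.
\end{equation}

Fix an optimal probabilistic protocol. Choose $x$ as in (a) so that, for all of
its finitely many vertices and tests, the polynomials $p(Z)=P^*(x,Z)$ are
non-zero and the Jacobian matrices $Da(x)$ and $Db(-x)$ have their generic
ranks. By Cramer's rule, the kernels of these matrices are spanned by the
values of silent derivations. So by (\ref{initial}) every $p$ at the vertex $v$
is invariant under translations by
$$V(v)=\ker Da(x)+\ker Db(-x).$$
The codimension of $V(v)$ is at most $\min\{r_1,r_2\}\leq k$. Along a path
these subspaces decrease, and each message lowers the dimension by at most one.

Fix one protocol of the family. The {\it limit path} of $z\in\RR^n$ starts at
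the root and branches according to the signs of the numbers $p(z)$. It ends at
a leaf, or it {\it stops} at the first vertex where some $p(z)$ is zero. Let
$\RR^n=V_0(z)\supset\cdots\supset V_j(z)$ be the distinct members of the
sequence formed by $\RR^n$ and the subspaces $V(v)$ along this path. Extend
this chain to length $k$ by a fixed rule depending only on $V_j(z)$.

This is a measuring scheme. Indeed, if $z'-z\in V_t(z)$, then $p(z')=p(z)$ at
every vertex with $V(v)\supset V_t(z)$. So the two limit paths agree up to and
including the first vertex with a smaller subspace, and they agree entirely if
there is no such vertex.

By (b), almost surely every $p$ that vanishes at $w$ vanishes on all of
$\nu^\perp$. Fix such a pair $(\nu,w)$ which also satisfies (c). Suppose that
the limit path of $w$ stops at $v$. Then a non-zero polynomial $p$ vanishes on
$\nu^\perp+V(v)$. Hence $V(v)\subset\nu^\perp$, and so $\nu\perp V_k(w)$.

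Suppose instead that the limit path of $w$ ends at a leaf. For small $\kappa$
it is also the limit path of $w+\kappa\nu$. Since
$P(x,\tau z-x)=\tau^dp(z)+O(\tau^{d+1})$, both inputs
$$(x,\ \tau w-x)\qquad\mbox{and}\qquad(x,\ \tau(w+\kappa\nu)-x)$$
reach this leaf once $\tau$ is small enough. We can choose $\kappa$ and then
$\tau$ to serve all the protocols of the family. By (a) and (c), exactly one of
the two inputs lies in $W$. A random protocol is correct on both with
probability greater than $1-2\eps$, and then its limit path must stop.
Averaging over $(\nu,w)$ and fixing the best protocol completes the proof.
\bull

\section{Sharp lower bounds on probabilistic communication
complexity}\label{last}

Let $n\geq3$ and $\Gamma_M=\{0,\frac1M,\frac2M,\dots,1\}^{n-2}$. For
$c\in\Gamma_M$ put $\nu_c=(|c|^2,-2c,1)\in\RR^n$. Consider the polyhedron and
the arrangement
$$S_M=\{(x,y):\langle\nu_c,x+y\rangle>0\mbox{ for all }c\in\Gamma_M\},\qquad
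R_M=\bigcup_{c\in\Gamma_M}\{(x,y):\langle\nu_c,x+y\rangle=0\}.$$

\begin{theorem}\label{main}
For every $n\geq3$ and $0<\eps<1/2$, and for all sufficiently large $M$, over
the reals
$$\pc_\eps(S_M)=\pc_\eps(R_M)=2n.$$
The arrangement $R_M$ has $\pc_\eps(R_M)=2n$ over $\CC$ as well.
\end{theorem}

\proof We begin with $\CC$. The vectors $\nu_c$ lying in a proper subspace
correspond to zeros $c$ of a non-zero polynomial of degree at most 2. By the
Schwartz--Zippel lemma their fraction is at most $2/(M+1)$. So for large $M$
Lemma~\ref{subspaces} gives $\dim A=\dim B=n$.

Over $\RR$, choose $(s,\theta)$ uniformly in $[1,2]\times[0,1]^{n-2}$. Let $c$
be the point of $\Gamma_M$ nearest to $\theta$; we ignore the null set where it
is not unique. Put
$$\nu=\nu_c,\qquad w=s\,(1,\ \theta,\ |\theta|^2-|\theta-c|^2).$$
For every $c'\in\Gamma_M$ we have
\begin{equation}\label{voronoi}
\langle\nu_{c'},w\rangle=s\,(|\theta-c'|^2-|\theta-c|^2).
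\end{equation}
This is zero for $c'=c$ and positive otherwise. Hence for small $\kappa>0$ all
the products $\langle\nu_{c'},w+\kappa\nu\rangle$ are positive. Each of $S_M$
and $R_M$ has the form $\{x+y\in K\}$, with $K$ invariant under positive
scaling, so conditions (a)--(c) of Proposition~\ref{reduction} hold. If the
complexity were at most $2n-1$, some scheme of length $n-1$ would satisfy
$\Pr[\nu\perp V_{n-1}(w)]>1-2\eps$. The next lemma rules this out. \bull

\begin{lemma}\label{facets}
Let $n\geq3$ and $\delta>0$. If $M$ is large enough, then every measuring
scheme of length $n-1$ satisfies $\Pr[\nu\perp V_{n-1}(w)]<\delta$.
\end{lemma}

\proof In this proof the implied constants depend only on $n$. Note that
$|\nu|,|w|=O(1)$ and $|\theta-c|=O(1/M)$. The first $n-1$ coordinates of $w$
have a joint density bounded by 1. So the probability that $w$ falls in a
subset of the hyperplanes $\nu_c^\perp$ is at most the $(n-1)$-dimensional
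volume of this subset.

Write $V_1=\ell^\perp$ with $|\ell|=1$. Let $d_t$ be the length of the
projection of $\nu$ on $V_t(w)$. We will choose numbers
$1>\eta_1>\cdots>\eta_{n-1}>0$ with $\eta_{t+1}\leq\eta_t/2$. If $d_{n-1}=0$,
then one of the following events occurs:
\begin{align*}
E_0&:\quad d_1\leq\eta_1\ \mbox{ or }\ |\langle\ell,w\rangle|\leq\eta_1;\\
E_t&:\quad|\langle\ell,w\rangle|>\eta_1,\quad d_t>\eta_t,\quad
d_{t+1}\leq\eta_{t+1}\qquad(1\leq t\leq n-2).
\end{align*}

{\it The event $E_0$.} If $d_1\leq\eta_1$, then $\nu$ is within $\eta_1$ of the
line $\RR\ell$. The vectors $\nu_c$ are bounded and have last coordinate 1, so
any two with this property differ by $O(\eta_1)$. This confines $\theta$ to a
ball of radius $O(\eta_1+1/M)$.

If $|\langle\ell,w\rangle|\leq\eta_1$, then the non-zero polynomial
$\langle\ell,(1,\theta,|\theta|^2)\rangle$ has absolute value at most
$\eta_1+O(M^{-2})$. The measure of the set of such $\theta$ tends to zero with
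this bound, uniformly in $\ell$ by compactness of the sphere. So we can fix
$\eta_1$ such that $\Pr[E_0]<\delta/n$ for all schemes and all large $M$.

{\it The events $E_t$.} Put $\rho=\sqrt{\eta_{t+1}/\eta_t}+1/M$. We prove that
\begin{equation}\label{step}
\Pr[E_t]=O\left(\frac{\rho}{\eta_1\eta_t}\right).
\end{equation}
Fix a cell $\Omega$ of level $t$. Choose a unit vector $v\in V_{t+1}$ and a
unit vector $e\in V_t$ orthogonal to $V_{t+1}$. When $E_t$ occurs and
$w\in\Omega$, we have $|\langle\nu,v\rangle|\leq\eta_{t+1}$ and
$|\langle\nu,e\rangle|=(d_t^2-d_{t+1}^2)^{1/2}\geq\eta_t/2$. Let $E$ be the set
of these points $w$ with $\langle\nu,e\rangle>0$. The remaining points are
treated by replacing $e$ with $-e$.

We first show that $E$ has a small intersection with each plane parallel to $e$
and $v$. Take $w,w'\in E$ with $w'-w=\alpha e+\beta v$, and mark the data of
$w'$ by primes. By (\ref{voronoi}),
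$$0\leq\langle\nu,w'\rangle=\alpha\langle\nu,e\rangle+\beta\langle\nu,v\rangle,
\qquad
0\leq\langle\nu',w\rangle=-\alpha\langle\nu',e\rangle-\beta\langle\nu',v\rangle.$$
These inequalities give
\begin{equation}\label{slope}
|\alpha|\leq2|\beta|\,\eta_{t+1}/\eta_t.
\end{equation}
Since $\beta=O(1)$, it follows that
$\langle\nu,w'\rangle=O(\eta_{t+1}/\eta_t)$. Applying (\ref{voronoi}) to $w'$
yields $|\theta'-c|=O(\rho)$. Hence $|\theta-\theta'|=O(\rho)$ and
$|w/s-w'/s'|=O(\rho)$. Now $e,v\in V_1$, so
$\langle\ell,w\rangle=\langle\ell,w'\rangle$, and this number exceeds $\eta_1$
in absolute value. Therefore $|s-s'|=O(\rho/\eta_1)$, and
\begin{equation}\label{thin}
|w-w'|=O(\rho/\eta_1).
\end{equation}

Let $E'$ be the orthogonal projection of $E$ on $e^\perp$, and let $E''$ be its
projection on $\{e,v\}^\perp$. By (\ref{slope}) the first projection is
injective on $E$. On each hyperplane $\nu^\perp$ it multiplies volume by
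$\langle\nu,e\rangle/|\nu|\geq\eta_t/(2|\nu|)$. Using (\ref{thin}) and Fubini's
theorem we get
$$\Pr[w\in E]=O(1/\eta_t)\,\vol_{n-1}(E')
=O\left(\frac{\rho}{\eta_1\eta_t}\right)\vol_{n-2}(E'').$$
The cell $\Omega$ is invariant under translations along $e$ and $v$, so it
contains the cylinder $E''+[0,1]e+[0,1]v$. This cylinder lies in a fixed ball
$B$ of radius $O(1)$. Thus $\vol_{n-2}(E'')\leq\vol_n(\Omega\cap B)$. The cells
are disjoint, so summing over them gives (\ref{step}), whatever their number.

Finally, choose $\eta_2,\dots,\eta_{n-1}$ successively small enough, and then
$M$ large enough, so that each bound (\ref{step}) is less than $\delta/n$.
\bull

\begin{remark}
The value of $M$ given by this proof grows very quickly with $n$. We do not
know the least number of facets of a polyhedron of complexity $2n$.
\end{remark}

We conclude with KNAPSACK, where a fixed arrangement comes within an additive
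constant of the maximum.

\begin{theorem}\label{knapsack}
Over the reals, $\pc_\eps({\rm KNAPSACK})\geq2n-O(1/(1-2\eps))$, with an
absolute implied constant.
\end{theorem}

\proof Assume $n\geq2$. Let $K$ be the union of the hyperplanes $\nu^\perp$
over the non-zero $\nu\in\{0,1\}^n$. Choose such a $\nu$ uniformly, and draw
$w$ from the standard Gaussian measure $\gamma_\nu$ on $\nu^\perp$. Conditions
(b) and (c) of Proposition~\ref{reduction} are clear. For $y=\tau z-x$ we have
$$\sum_{i\in I}x_i+\sum_{j\in J}y_j=
\sum_{i\in I}x_i-\sum_{j\in J}x_j+\tau\sum_{j\in J}z_j.$$
For generic $x$ and small $\tau$ this can vanish only when $I=J$, which gives
(a).

Let $r$ be the complexity, and put $k=\lfloor r/2\rfloor$ and $m=n-k-1$. If
$m<8$ there is nothing to prove. Otherwise Proposition~\ref{reduction} and the
next lemma give $1-2\eps<6000/m$, while $r\geq2n-2m-2$. \bull

The proof of the lemma combines a change of Gaussian measure up to a stopping
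time with Esseen's Fourier method for small-ball probabilities \cite{Esseen}.
Changes of measure of this kind are used in other adaptive query lower bounds,
e.~g. in \cite{SER}. We also need Bonami's inequality \cite[Section 9.1]{OD}: a
polynomial $Q$ of degree at most 2 in independent uniform signs satisfies
$\EE Q^4\leq81(\EE Q^2)^2$.

\begin{lemma}
For the above distribution, every measuring scheme of length $k=n-m-1$ with
$m\geq8$ satisfies $\Pr[\nu\perp V_k(w)]\leq6000/m$.
\end{lemma}

\proof Let $\gamma$ be the standard Gaussian measure on $\RR^n$, and let
$\Pi_V$ denote the orthogonal projection on $V$. Fix $\nu\neq0$. Let $\Omega$
be a set invariant under translations by a subspace $V$ with
$d=|\Pi_V\nu|\geq1$. Under $\gamma$, given $w_0=w-\Pi_Vw$, the variable
$\langle\nu,w\rangle$ is normal with mean $\mu=\langle\nu,w_0\rangle$ and
variance $d^2$. The measure $\gamma_\nu$ is $\gamma$ conditioned on
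$\langle\nu,w\rangle=0$. So Bayes' formula gives
\begin{equation}\label{bayes}
\gamma_\nu(\Omega)=\int_\Omega\frac{|\nu|}{d}\,e^{-\frac{\mu^2}{2d^2}}d\gamma
\leq\sqrt{2n}\int_\Omega\frac{e^{-\frac{\mu^2}{2(1+d^2)}}}{\sqrt{1+d^2}}\,d\gamma
=\sqrt{2n}\int_\Omega e^{-\langle\nu,w\rangle^2/2}d\gamma.
\end{equation}

Put $d_t(w)=|\Pi_{V_t(w)}\nu|$. This sequence is non-increasing in $t$, and
$d_0\geq1$. So $\{d_k<1\}$ is the disjoint union of the sets
$\{d_t\geq1>d_{t+1}\}$, $t<k$. Each of these is a disjoint union of cells of
level $t$, to which (\ref{bayes}) applies. Now average over $\nu$. Allowing
$\nu=0$ in the average costs at most a factor 2, so
\begin{equation}\label{average}
\Pr[\nu\perp V_k(w)]\leq2\sqrt{2n}\int\EE_\nu\left[
{\bf 1}\{|\Pi_{V_k(w)}\nu|<1\}\,e^{-\langle\nu,w\rangle^2/2}\right]d\gamma(w).
\end{equation}
On the right, $\nu$ is uniform in $\{0,1\}^n$ and independent of $w$.

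Fix $w$. Choose an $m$-dimensional subspace $U\subset V_k(w)$ orthogonal to
$(1,\dots,1)$. Write $\nu_j=(1+\sigma_j)/2$ with uniform signs $\sigma_j$, and
put
$$Q(\sigma)=|\Pi_U\sigma|^2-m=\sum_{i\neq j}(\Pi_U)_{ij}\sigma_i\sigma_j.$$
Then $\EE Q^2\leq2m$, and Bonami's inequality gives
$(\EE Q^4)^{1/2}\leq18m$. If $|\Pi_{V_k(w)}\nu|<1$, then
$|\Pi_U\sigma|^2<4\leq m/2$. So the indicator in (\ref{average}) is at most
$4Q^2/m^2$.

We use the identity $e^{-u^2/2}=\EE_\lambda e^{i\lambda u}$, where $\lambda$ is
standard normal. Put $\phi_j=\lambda w_j/2$. Up to a factor of modulus 1 that
does not depend on $\sigma$, the function $e^{i\lambda\langle\nu,w\rangle}$
equals $\prod_j(\cos\phi_j+i\sigma_j\sin\phi_j)$. Since $Q^2$ has degree at
most 4, only the monomials in $\sigma$ of degree at most 4 in this product
correlate with it. By the Cauchy--Schwarz inequality,
\begin{align*}
\left|\EE_\nu\,Q^2e^{i\lambda\langle\nu,w\rangle}\right|
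&\leq18m\Big(\sum_{|J|\leq4}\prod_{j\in J}\sin^2\phi_j
\prod_{j\notin J}\cos^2\phi_j\Big)^{1/2}\\
&\leq18m\Big(16\prod_j\big(\cos^2\phi_j+\tfrac12\sin^2\phi_j\big)\Big)^{1/2}
\leq72m\prod_j\big(1-\tfrac14\sin^2\phi_j\big).
\end{align*}
The last expression does not depend on the scheme. The integral of the product
over $w$ equals
$$\Big(1-\tfrac18\big(1-e^{-\lambda^2/2}\big)\Big)^n
\leq e^{-n\min\{\lambda^2,1\}/24}.$$
The mean of this over $\lambda$ is at most
$\sqrt{12/n}+e^{-n/24}\leq7/\sqrt n$. Hence the right side of (\ref{average})
is at most
$$2\sqrt{2n}\cdot\frac4{m^2}\cdot72m\cdot\frac7{\sqrt n}<\frac{6000}m.
\qquad\bull$$

We have not optimized the constant. Whether KNAPSACK over $\RR$ needs exactly
$2n$ messages, as it does over $\CC$, remains open.

\end{document}
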